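\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Deficiency modules in codimension two]{The first deficiency module
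of a codimension-two subcanonical scheme is zero or large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M10; Secondary: 13C40, 14J60}

\begin{abstract}
Let $X\subseteq\PP^n$, $n\geq4$, be a subcanonical local complete
intersection of codimension two. Suppose that $\HH^1_*(\cI_X)$ is killed by
all forms of degree $k$. We prove that $X$ is a complete intersection if
$n\geq k+3$ in characteristic zero, and if $n\geq p(k+1)+2$ in
characteristic $p$. Nothing is assumed about degree, stability, linear
sections or higher cohomology. We also show that rank-two bundles whose
first cohomology module has bounded length form a bounded family up to
twist, if the split ones are left out. In each positive characteristic,
this length is at least exponential in $n$.
\end{abstract}

\maketitle

\section{Introduction}

In codimension two, Hartshorne's conjecture~\cite{Har74} predicts that
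every smooth subvariety of $\PP^n$, $n\geq7$, is a complete intersection.
Ellia~\cite{Ell00} expects the same for smooth subcanonical varieties over
$\mathbb C$ once $n\geq5$. Most partial results bound the degree of the
variety or of its equations. An exception is the syzygy theorem of Evans
and Griffith~\cite{EG81}. It shows that the whole obstruction lies in one
module of finite length, namely $\HH^1_*(\cI_X)$. This raises the question
of how small that module can be without vanishing. We show that it has to
be large.

Throughout, $\Bbbk$ is an algebraically closed field, $n\geq4$,
$R=\Bbbk[x_0,\ldots,x_n]$ and $R_+=(x_0,\ldots,x_n)$. The letter $X$ always
denotes a local complete intersection subscheme of $\PP^n$ of pure
codimension two with $\omega_X=\OO_X(a_X)$. It need not be reduced. The
minimal generators of $I_X=\Gamma_*(\cI_X)$ have degrees
$d_1\leq\cdots\leq d_m$. The \emph{first deficiency module} of $X$ is
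$M_1(X)=\HH^1_*(\cI_X)$.

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $k\geq0$ and suppose that $(R_+)^kM_1(X)=0$. Then $X$ is a complete
intersection in each of the following cases:
\begin{enumerate}
\item\label{main:zero} $\chr\Bbbk=0$ and $n\geq k+3$;
\item\label{main:p} $\chr\Bbbk=p>0$ and $n\geq p(k+1)+2$;
\item\label{main:unst} $2d_1\leq a_X+n+2$ and $n\geq k+2$.
\end{enumerate}
\end{theorem}

One calls $X$ \emph{$k$-Buchsbaum} if $(R_+)^k$ kills all the deficiency
modules of $X$ and of its general linear sections. Smooth $3$-Buchsbaum
varieties of codimension two in $\PP^n$, $n\geq6$, are complete
intersections. This is due to Ellia and Sarti~\cite[Proposition~13]{ES99}
when $2d_1\geq a_X+n+2$, and to Kummini and
Subramanian~\cite[Corollary~1.3]{KS25} in the remaining case.
Theorem~\ref{thm:main} treats every $k$, and it needs only one module.

\begin{corollary}
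\label{cor:buchsbaum}
In characteristic zero, a smooth $k$-Buchsbaum subvariety of codimension
two in $\PP^n$ is a complete intersection if $n\geq\max\{6,k+3\}$.
\end{corollary}

Next we measure $M_1(X)$ by its dimension. The bounds below are
exponential in $n$, the second one for fixed $p$.

\begin{theorem}
\label{thm:exp}
Suppose that $X$ is not a complete intersection. Then
\[
\dim_\Bbbk\HH^1(\cI_X(j))\geq\binom{n-2+t}{t}\quad\text{for some }j,
\]
where one may take
\begin{enumerate}
\item $t=\lfloor (n-1)/2\rfloor$ if $2d_1\leq a_X+n+2$;
\item $t=\lfloor (n-2)/(2p)\rfloor$ if $\chr\Bbbk=p>0$.
\end{enumerate}
\end{theorem}

Chiantini and Valabrega~\cite{CV84} recognized complete intersections
among smooth subcanonical curves in $\PP^3$ by the vanishing of one group
$\HH^1(\cI_X(j))$, with $j$ computed from $a_X$.
Chiantini~\cite[p.~388]{Chi06} asked for an analogue in higher dimension.
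Such a criterion is given in~\cite[Corollary~1.4]{KS25} when
$2d_1\leq a_X+n+2$. The following two criteria do not need that inequality.
In the second one, $j$ depends only on $a_X$ and $n$.

\begin{theorem}
\label{thm:single}
Suppose that $\HH^1(\cI_X(j))=0$. Then $X$ is a complete intersection in
each of the following cases:
\begin{enumerate}
\item\label{single:zero} $\chr\Bbbk=0$ and $\delta-n+1\leq j\leq d_m-2$,
where $\delta$ is any integer such that $\cI_X(\delta)$ is globally
generated;
\item\label{single:two} $\chr\Bbbk=2$ and $j=\lfloor(a_X+n+1)/2\rfloor$.
\end{enumerate}
\end{theorem}

Put $c=a_X+n+1$. The Serre correspondence gives a rank-two vector bundle
$\cE$ and an exact sequence
\begin{equation}
\label{eq:serre}
0\to\OO_{\PP^n}(-c)\to\cE\to\cI_X\to0.
\end{equation}
Here $\HH^1_*(\cE)=M_1(X)$, and $X$ is a complete intersection exactly when
$\cE$ splits; see~\cite[Chapter~I, \S5]{OSS}. Our last theorem says that
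the length of this module determines $\cE$ up to twist and finitely many
families.

\begin{theorem}
\label{thm:bounded}
Let $\cE$ be a non-split rank-two bundle on $\PP^n$. Let $\cF$ be its twist
with $\HH^0(\cF(-1))=0\neq\HH^0(\cF)$. Put $\ell=\dim_\Bbbk\HH^1_*(\cE)$
and $T=\binom{n+1}{2}^2\ell^3$. Then
\[
|c_1(\cF)|\leq T\quad\text{and}\quad 0<c_2(\cF)\leq T^2.
\]
Consequently, for fixed $n$ and $\ell$, the bundles $\cF$ form a bounded
family.
\end{theorem}

These results do not settle the conjectures of Hartshorne and Ellia. We
also have no exponential bound in characteristic zero when
$2d_1>a_X+n+2$.

Section~\ref{sec:prelim} contains preliminary facts. In
Section~\ref{sec:constr} we construct non-zero cohomology classes in three
ways: from the Atiyah class, from the Frobenius map, and from big
Cohen--Macaulay algebras. The theorems are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:compare} relates them to earlier
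work, and Section~\ref{sec:hm} tests the estimates on the Horrocks--Mumford
bundle.

\section{Preliminaries}
\label{sec:prelim}

In this section and the next, $\cE$ is a \emph{non-split} rank-two bundle
on $\PP^n$ with $\det\cE=\OO(-c)$. We write $\OO$ and $\Omega^i$ for
$\OO_{\PP^n}$ and $\Omega^i_{\PP^n}$. Serre duality gives
\begin{equation}
\label{eq:dual}
\dim_\Bbbk\HH^i(\cE(j))=\dim_\Bbbk\HH^{n-i}(\cE(c-n-1-j)).
\end{equation}
Let $M=\Gamma_*(\cE)$. Choose minimal homogeneous generators
$s_1,\ldots,s_\mu$ of $M$, of degrees $g_1\leq\cdots\leq g_\mu$. Since
$\cE$ does not split, $\mu\geq3$ and every section of every twist of $\cE$
has a zero.

The section $s_1$ has least degree, so it does not vanish on a divisor.
Its zero scheme $Z$ is therefore a local complete intersection of pure
codimension two, and we have an exact sequence
\begin{equation}
\label{eq:Z}
0\to\OO(-g_1)\xrightarrow{\,s_1\,}\cE\to\cI_Z(g_1-c)\to0.
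\end{equation}
The ideal $I_Z=\Gamma_*(\cI_Z)$ is minimally generated by the forms
$s_1\wedge s_i$, $i\geq2$, which have degrees $g_1+g_i-c$. Put
\[
w=2g_1-c,\qquad e=g_1+g_2-c,\qquad q(j)=c_2(\cE(j))=j^2-cj+c_2(\cE).
\]
Then $\omega_Z=\OO_Z(w-n-1)$, the least degree of a hypersurface containing
$Z$ is $e$, and $e-w=g_2-g_1\geq0$.

\begin{lemma}
\label{lem:q}
If $j\leq g_1$ or $j\geq c-g_1$, then $q(j)>0$.
\end{lemma}

\begin{proof}
Since $q(j)=q(c-j)$, it is enough to treat $j\leq g_1$. We may assume that
$q$ has a real root, that is, $c_1(\cE)^2\geq4c_2(\cE)$.

We claim that $\cE$ is not slope-semistable. Otherwise its restriction to a
general plane is semistable, by Maruyama's restriction
theorem~\cite{Mar80}, which holds in every characteristic. Twist this
restriction so that $c_1\in\{0,-1\}$. Then $c_2\leq0$, so its Euler
characteristic $2+c_1-c_2$ is positive. Its $\HH^2$ vanishes by
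semistability, so it has a non-zero section. Semistability forces $c_1=0$
and forbids a divisor of zeros. As $c_2\leq0$, the section has no zeros at
all. So $\cE$ splits on a plane, and hence on
$\PP^n$~\cite[Chapter~I, Theorem~2.3.2]{OSS}. This proves the claim.

Thus $2g_1<c$, and $q$ decreases on $(-\infty,g_1]$. Finally
$q(g_1)=\deg Z>0$.
\end{proof}

The next proof is Ran's multisecant argument~\cite{Ran83}. We include it
because we need it for non-reduced schemes and in all characteristics.

\begin{proposition}
\label{prop:ran}
We have $e\geq n-1$.
\end{proposition}

\begin{proof}
Take a hypersurface of degree $e$ containing $Z$, and a point $x$ outside
it. The lines through $x$ form a $\PP^{n-1}$. Let $\Sigma_i$ be the closed
subset of those that meet $Z$ in a scheme of length at least $i$. Then
$\Sigma_{e+1}=\varnothing$. It therefore suffices to show that $\Sigma_i$
is non-empty of dimension at least $n-1-i$, for $0\leq i\leq n-1$. This is
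clear for $i=0$. Assume it for some $i\leq n-2$.

The relative Hilbert scheme of length-$i$ subschemes of $Z$ over
$\PP^{n-1}$ is projective. Its fibres are finite, because a finite
subscheme of a line has finitely many subschemes. Its image is $\Sigma_i$.
So it contains an integral closed subscheme $S$ with
$\dim S\geq n-1-i\geq1$. Let $\cC\to S$ be the induced family of lines,
$\pi\colon\cC\to\PP^n$ the natural map, and $D\subseteq\cC$ the universal
divisor of degree $i$.

The line bundles $\OO_\cC(D)$ and $\pi^*\OO(i)$ have the same degree on the
fibres, and both are trivial on the section $\pi^{-1}(x)$. So they are
isomorphic. Dividing $\pi^*s_1$ by the equation of $D$ gives a section
$s'$ of $\pi^*\cE(g_1-i)$. Let $h$ and $h'$ be the hyperplane classes
pulled back from $\PP^n$ and $\PP^{n-1}$. The class of $\pi^{-1}(x)$ is
$h-h'$, so $h^2=hh'$. By Lemma~\ref{lem:q},
\[
c_2\bigl(\pi^*\cE(g_1-i)\bigr)\cdot(h')^{\dim S-1}
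=q(g_1-i)\,h\cdot(h')^{\dim S}>0.
\]
Hence the zero locus of $s'$ is non-empty. It has dimension at least
$\dim S-1$. It misses $\pi^{-1}(x)$, so it is finite over $S$ and over
$\PP^{n-1}$. Its image lies in $\Sigma_{i+1}$, which completes the
induction.
\end{proof}

A class in $\HH^1_*(\cE)$ of degree well below $g_2$ generates a large
submodule. Part~\eqref{growth:socle} of the next lemma is a variant of the
socle estimate in~\cite[Section~2]{KS25}.

\begin{lemma}
\label{lem:growth}
Let $0\neq\xi\in\HH^1(\cE(j))$ and $t\geq0$.
\begin{enumerate}
\item\label{growth:socle} If $j+t\leq g_2-2$, then $R_t\,\xi\neq0$.
\item\label{growth:dim} If $j+2t<g_2$, then
$\dim_\Bbbk R_t\,\xi\geq\binom{n-2+t}{t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{growth:socle}: It is enough to show that a class
$\eta\in\HH^1(\cE(i))$ with $R_1\eta=0$ and $i+2<g_2$ is zero. By the Euler
sequence, $\eta$ is the coboundary of a section of
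$\cE(i)\otimes T_{\PP^n}$, that is, of a map $\Omega^1\to\cE(i)$. Now
$\Omega^1(2)$ is globally generated and $M_{i+2}\subseteq Rs_1$. So this
map factors through $\OO(i-g_1)$. Hence $\eta$ comes from
$\HH^1(\OO(i-g_1))=0$.

\eqref{growth:dim}: We may assume that $t\geq1$. Let
$J=\{f\in R_t\mid f\xi=0\}$. Suppose that $J$ contains a regular sequence
$f_1,f_2,f_3$. Represent $\xi$ by a \v Cech cocycle on the standard cover,
and write $f_a\xi=\partial\eta_a$. The cochains $f_a\eta_b-f_b\eta_a$ are
global sections of $\cE(j+2t)$. So they equal $u_{ab}s_1$ for some forms
$u_{ab}$, and $f_1u_{23}-f_2u_{13}+f_3u_{12}=0$. By exactness of the Koszul
complex, $u_{ab}=f_av_b-f_bv_a$ for some forms $v_a$.

Replace $\eta_a$ by $\eta_a-v_as_1$. Then $f_1\eta_2=f_2\eta_1$. Since
$\cE$ is locally free, $\eta_1=f_1\eta$ for a cochain $\eta$. So
$\xi=\partial\eta$, a contradiction.

Therefore $J$ generates an ideal of height at most two, and $J$ vanishes on
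a variety $Y$ of dimension $n-2$. By Noether normalization,
$\dim_\Bbbk R_t/J\geq\dim_\Bbbk(R/I_Y)_t\geq\binom{n-2+t}{t}$.
\end{proof}

We also need a form of Le Potier's vanishing theorem~\cite{LeP75} that
allows a base curve.

\begin{lemma}
\label{lem:vanishing}
Assume that $\chr\Bbbk=0$. Let $\cF$ be a rank-two bundle on $\PP^n$ that
is globally generated outside a closed set of dimension at most one. Then
$\HH^2(\cF(j))=0$ for all $j\geq-n$.
\end{lemma}

\begin{proof}
Let $\cG\subseteq\cF$ be the subsheaf generated by the global sections.
Resolve the rational map to the Grassmannian of rank-two quotients of
$\HH^0(\cF)$ by a projective birational morphism $\pi\colon P\to\PP^n$,
with $P$ smooth. Then the image $\cQ$ of $\pi^*\cG\to\pi^*\cF$ is a
globally generated rank-two bundle. The line bundle
$\cL=\pi^*\OO(j+n+1)$ is nef and big.

The zero scheme $W$ of a general section of $\cQ$ is empty or smooth of
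codimension two. None of its components lies in the exceptional locus of
$\pi$. So $\cL$ is nef and big on every component of $W$. The
Kawamata--Viehweg theorem~\cite[Theorem~4.3.1]{Laz04} gives
\[
\HH^2(\omega_P\otimes\cL)=\HH^2(\omega_P\otimes\det\cQ\otimes\cL)
=\HH^1(\omega_W\otimes\cL)=0.
\]
From $\omega_W=(\omega_P\otimes\det\cQ)|_W$ and the sequence
$0\to\OO_P\to\cQ\to\cI_W\otimes\det\cQ\to0$, we get
$\HH^2(\omega_P\otimes\cQ\otimes\cL)=0$. The composite
\[
\HH^2(\cG(j))\to\HH^2(\cF(j))\to\HH^2(\omega_P\otimes\pi^*\cF\otimes\cL)
\]
factors through this group, so it is zero. The first map is surjective,
since $\cF/\cG$ has support of dimension at most one. The second is
bijective, since $\mathbf R\pi_*\omega_P=\omega_{\PP^n}$. Hence
$\HH^2(\cF(j))=0$.
\end{proof}

\section{Three constructions}
\label{sec:constr}

The first construction turns a generator of one cohomology module into a
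class in the next one. It combines two classical facts: the Atiyah
class~\cite{Ati57} acts trivially on cohomology, and it satisfies the
Cayley--Hamilton identity.

\begin{lemma}
\label{lem:atiyah}
Assume that $\chr\Bbbk=0$. If $q(j)\neq0$ and $\HH^{i+1}(\cE(j-2))=0$, then
\[
\HH^i(\cE(j))=R_1\cdot\HH^i(\cE(j-1)).
\]
\end{lemma}

\begin{proof}
Write $\cF=\cE(j)$ and let $\xi\in\HH^i(\cF)$. The Atiyah class
$\alpha\in\HH^1(\sEnd\,\cF\otimes\Omega^1)$ is the class of the sequence of
principal parts
\[
0\to\cF\otimes\Omega^1\to\mathcal P^1(\cF)\to\cF\to0.
\]
Taking first jets splits this sequence as a sequence of sheaves of vector
spaces. So its connecting maps vanish, and $\alpha\cdot\xi=0$.

Any two $2\times2$ matrices $A$ and $B$ satisfy
\[
AB+BA-\operatorname{tr}(A)B-\operatorname{tr}(B)A
+\bigl(\operatorname{tr}(A)\operatorname{tr}(B)
-\operatorname{tr}(AB)\bigr)\mathrm{id}=0.
\]
Apply this bilinear identity to
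$\alpha\cup\alpha\in
\HH^2(\sEnd\,\cF\otimes\sEnd\,\cF\otimes\Omega^2)$. That class is
symmetric in the two copies of $\sEnd\,\cF$, because the sign from the cup
product cancels the sign from the wedge product. We obtain
\[
2\alpha^2-2\operatorname{tr}(\alpha)\alpha
+\bigl(\operatorname{tr}(\alpha)^2-\operatorname{tr}(\alpha^2)\bigr)
\mathrm{id}=0
\quad\text{in }\HH^2(\sEnd\,\cF\otimes\Omega^2).
\]
Let $h\in\HH^1(\Omega^1)$ be the Atiyah class of $\OO(1)$. By the splitting
principle,
$\operatorname{tr}(\alpha)^2-\operatorname{tr}(\alpha^2)=2q(j)h^2$.
Applying the identity to $\xi$ gives $2q(j)h^2\xi=0$. Hence $h^2\xi=0$ in
$\HH^{i+2}(\cF\otimes\Omega^2)$.

Up to sign, multiplication by $h$ is the connecting map of each of the
sequences
\[
0\to\Omega^1\to R_1\otimes\OO(-1)\to\OO\to0,\qquad
0\to\Omega^2\to\textstyle\bigwedge^2R_1\otimes\OO(-2)\to\Omega^1\to0,
\]
tensored with $\cF$. By the second sequence, $h\xi$ comes from
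$\bigwedge^2R_1\otimes\HH^{i+1}(\cF(-2))=0$. So $h\xi=0$. By the first,
$\xi$ comes from $R_1\otimes\HH^i(\cF(-1))$.
\end{proof}

For $i=1,2$, let $t_i=\sup\{j\mid\HH^i(\cE(j))\neq0\}$.

\begin{proposition}
\label{prop:gens}
Assume that $\chr\Bbbk=0$. Then $t_1$ and $t_2$ are finite, $M$ is
generated in degrees at most $t_1+2$, and $\HH^1_*(\cE)$ is generated in
degrees at most $t_2+2$.
\end{proposition}

\begin{proof}
We have to show that the roots of $q$ do not interfere. We claim that, for
$0\leq i\leq n-1$, the module $\HH^i_*(\cE)$ is non-zero in some degree at
most $g_1-2i$. This is true for $i=0$. Suppose it holds for some
$i\leq n-2$, and let $j\leq g_1-2i$ be the least degree in which
$\HH^i_*(\cE)$ is non-zero. Then $q(j)\neq0$ by Lemma~\ref{lem:q}. So
$\HH^{i+1}(\cE(j-2))\neq0$ by Lemma~\ref{lem:atiyah}. This proves the
claim.

Take $i=n-1$ and $i=n-2$, and use~\eqref{eq:dual}. We get
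\[
t_1\geq c-g_1+n-3\quad\text{and}\quad t_2\geq c-g_1+n-5.
\]
Now let $i\in\{0,1\}$ and $j>t_{i+1}+2$. Then $j\geq c-g_1$, so
$q(j)\neq0$. By Lemma~\ref{lem:atiyah}, $\HH^i_*(\cE)$ has no minimal
generator in degree $j$.
\end{proof}

The second construction uses the colon ideal $(I^{[p]}:I)$, familiar from
Fedder's criterion~\cite{Fed83}.

\begin{proposition}
\label{prop:frob}
Assume that $\chr\Bbbk=p>0$. Then $\HH^1(\cE(j))\neq0$ for some
$j\leq g_1-w/p$. For such a $j$ we have $g_2-j\geq(n-1)/p$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the Frobenius map of $\PP^n$. Let $Z'$ be the zero scheme of
the section $\Phi^*s_1$ of $\Phi^*(\cE(g_1))$. Write $I=I_Z$. Since
Frobenius is flat, $\cI_{Z'}=\Phi^*\cI_Z$, and $\Gamma_*(\cI_{Z'})$ is the
ideal $I^{[p]}$ generated by the $p$th powers of the elements of $I$. We
have $\omega_{Z'}=\OO_{Z'}(pw-n-1)$ and
$\sHom(\OO_Z,\omega_{Z'})=\omega_Z$. Hence
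\[
\sHom\bigl(\OO_Z,\OO_{Z'}((p-1)w)\bigr)\simeq\OO_Z.
\]
So there is a non-zero $\tau\in\HH^0(\OO_{Z'}((p-1)w))$ with $I\tau=0$.

We claim that $\tau$ is not the restriction of a form $u$. Such a form
would be non-zero of degree $(p-1)w$, and would satisfy
$uI\subseteq I^{[p]}$. The ideal $uI$ starts in degree $(p-1)w+e$, and
$I^{[p]}$ starts in degree $pe$. Since $e\geq w$, this forces $e=w$. Let
$f=s_1\wedge s_2$ and $f'=s_1\wedge s_3$, of degrees $e\leq e'$.

Suppose that $e<e'$. Then $uf$ is a non-zero scalar multiple of $f^p$. The
form $uf'$ has degree less than $pe'$, so it is also a multiple of $f^p$.
Hence $f$ divides $f'$. This is impossible, as $f$ and $f'$ belong to a
minimal generating set.

Suppose that $e=e'$. Then $\dim_\Bbbk I_e\geq2$, and
$uI_e\subseteq\{v^p\mid v\in I_e\}$. So each ratio of non-zero elements of
$I_e$ is the $p$th power of another such ratio. Then $f'/f$ is a $p^r$th
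power in the function field for every $r$, so it is constant. This is again
impossible, and the claim follows.

Thus $\tau$ has a non-zero coboundary in
\[
\HH^1\bigl(\cI_{Z'}((p-1)w)\bigr)\simeq
\HH^1\bigl(\cI_Z\otimes\Phi_*\OO((p-1)w)\bigr).
\]
The bundle $\Phi_*\OO((p-1)w)$ is a sum of line bundles $\OO(i)$ with
$pi\leq(p-1)w$. So $\HH^1(\cI_Z(i))\neq0$ for some $i\leq w-w/p$.
By~\eqref{eq:Z}, this group is $\HH^1(\cE(j))$ with
$j=i+g_1-w\leq g_1-w/p$. Finally, by Proposition~\ref{prop:ran},
\[
g_2-j\geq(e-w)+\frac wp\geq\frac ep\geq\frac{n-1}{p}.\qedhere
\]
\end{proof}

The third construction follows the order ideal argument of Evans and
Griffith~\cite{EG81}, but keeps track of degrees. Let $F_1\to F_0\to M\to0$
be a minimal graded presentation.

\begin{proposition}
\label{prop:eg}
Assume that $\chr\Bbbk>0$, and let $\ell=\dim_\Bbbk\HH^1_*(\cE)$.
\begin{enumerate}
\item\label{eg:number} We have $\mu\leq\binom{n+1}{2}\ell$.
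\item\label{eg:syz} Let $\sigma\in(F_0)_j$. Suppose that its image
$s\in\HH^0(\cE(j))$ vanishes on an integral subscheme $Y$ of codimension
two, and let $K$ be the fraction field of $R/I_Y$. Then, in
$F_0\otimes_RK$, the element $\sigma$ is a $K$-linear combination of the
images of the basis elements of $F_1$ of degree at most $j+\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=\HH^1_*(\cE)$ and $C=\mathbf R\Gamma_{R_+}(M)$. Then $\HH^i(C)=0$
for $i<2$, and $\HH^2(C)=N$. For every $R$-module $B$, the morphisms
$N[-2]\to C\to M$ induce a map
\[
\rho_B\colon\Tor_2^R(N,B)\to\HH^0(C\otimes^{\mathbf L}_RB)\to M\otimes_RB,
\]
which is natural in $B$. Since $M$ is locally free away from $R_+$, the
image of the second arrow is the $R_+$-torsion submodule of $M\otimes_RB$.

Let $s$ and $Y$ be as in~\eqref{eg:syz}. By a theorem of Hochster and
Huneke~\cite[Theorem~5.15]{HH92}, $R/I_Y$ has an $\mathbb N$-graded
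integral extension domain $B$ on which every homogeneous system of
parameters is a regular sequence. Here $B_0=\Bbbk$. Since $n-1$ linear
forms are a regular sequence on $B$, the Koszul complex shows that
$\Tor_i^R(\Bbbk,B)=0$ for $i>2$. The same then holds with any
$R_+$-torsion module in place of $\Bbbk$. In particular
$\Tor_i^R(\HH^i(C),B)=0$ for $i\geq3$, so the first arrow in $\rho_B$ is
surjective.

Away from $R_+$, the section $s$ lies locally in $I_YM$. So
$s\otimes1\in M\otimes_RB$ is $R_+$-torsion, and it lies in the image of
$\rho_B$.

\eqref{eg:number}: Apply naturality to $B\to B_0=\Bbbk$. The class of $s$
in $M\otimes_R\Bbbk$ lies in the image of $\rho_\Bbbk$. Each $s_i$ vanishes
on some $Y$ of codimension two, so $\rho_\Bbbk$ is surjective. The Koszul
complex gives $\dim_\Bbbk\Tor_2^R(N,\Bbbk)\leq\binom{n+1}{2}\ell$.

\eqref{eg:syz}: Choose $f\in R_\ell$ outside $I_Y$. Then $fN=0$, so
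$fs\otimes1=0$. Thus $f\sigma\otimes1$ comes from
$(F_1\otimes_RB)_{j+\ell}$. Since $B$ has no elements of negative degree,
only basis elements of degree at most $j+\ell$ occur. This proves the
assertion over the fraction field of $B$, and hence over its subfield $K$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

Until the proof of Theorem~\ref{thm:bounded}, we assume that $X$ is not a
complete intersection, and we let $\cE$ be the bundle in~\eqref{eq:serre}.

\begin{proposition}
\label{prop:zero}
Assume that $\chr\Bbbk=0$ and that $\cI_X(\delta)$ is globally generated.
Then $M_1(X)$ is generated in degrees at most $\delta-n+1$. It is non-zero
in every degree $j$ with $\delta-n+1\leq j\leq d_m-2$.
\end{proposition}

\begin{proof}
By~\eqref{eq:serre}, the map $M\to I_X$ is surjective and
$\cE|_X\simeq\cI_X/\cI_X^2$. So $\cE(\delta)$ is globally generated at every
point of $X$. The locus where it is not globally generated is closed and
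disjoint from $X$, so it has dimension at most one.
Lemma~\ref{lem:vanishing} gives $t_2\leq\delta-n-1$. The first assertion
now follows from Proposition~\ref{prop:gens}.

The same proposition shows that $I_X$ is generated in degrees at most
$t_1+2$. So $t_1\geq d_m-2$. If $M_1(X)_j=0$ for some $j\geq\delta-n+1$,
then $M_1(X)$ vanishes in all higher degrees too. This forces
$j>t_1\geq d_m-2$.
\end{proof}

\begin{lemma}
\label{lem:unst}
If $2d_1\leq a_X+n+2$, then $\HH^1(\cE(j))\neq0$ for some $j\leq g_2-n$.
\end{lemma}

\begin{proof}
We have $d_1\leq2d_1-1\leq c$. So $g_1=d_1$ by~\eqref{eq:serre}, and
$w\leq1$. Proposition~\ref{prop:ran} gives $g_2-g_1=e-w\geq n-2$. Under the
present hypotheses, \cite[Theorem~1.1]{KS25} says that $M_1(X)_j\neq0$ for
some $j\leq d_1-2$. For this $j$ we have $g_2-j\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we show that $(R_+)^kM_1(X)\neq0$.

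\eqref{main:zero}: Proposition~\ref{prop:zero} with $\delta=d_m$ gives
\[
R_{n-3}\cdot M_1(X)_{d_m-n+1}=M_1(X)_{d_m-2}\neq0,
\]
and $k\leq n-3$.

\eqref{main:p}: Proposition~\ref{prop:frob} gives a non-zero
$\xi\in M_1(X)_j$ with $g_2-j\geq(n-1)/p>k+1$. So $j+k\leq g_2-2$, and
$R_k\,\xi\neq0$ by Lemma~\ref{lem:growth}\eqref{growth:socle}.

\eqref{main:unst}: Lemma~\ref{lem:unst} gives a non-zero $\xi\in M_1(X)_j$
with $g_2-j\geq n\geq k+2$. Conclude as in~\eqref{main:p}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:buchsbaum}]
Since $n\geq6$, the Picard group of the variety is generated by
$\OO(1)$~\cite[Theorem~2.2]{Har74}. So the variety is subcanonical, and
Theorem~\ref{thm:main}\eqref{main:zero} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take a non-zero $\xi\in M_1(X)_j$ from Lemma~\ref{lem:unst} in the first
case, and from Proposition~\ref{prop:frob} in the second. In both cases
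$2t<g_2-j$. Apply Lemma~\ref{lem:growth}\eqref{growth:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Part~\eqref{single:zero} is contained in Proposition~\ref{prop:zero}.

For~\eqref{single:two}, note that $g_1-w/2=c/2$. So
Proposition~\ref{prop:frob} gives a non-zero class in $M_1(X)$ of degree at
most $\lfloor c/2\rfloor$. By Proposition~\ref{prop:ran},
$2g_2\geq c+e\geq c+3$. Hence $\lfloor c/2\rfloor\leq g_2-2$. By
Lemma~\ref{lem:growth}\eqref{growth:socle}, the class has a non-zero
multiple in degree $\lfloor c/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Here $\cF=\cE(g_1)$, so $c_1(\cF)=w$ and $c_2(\cF)=\deg Z>0$.

We first reduce the inequalities to positive characteristic. If
$\chr\Bbbk=0$, define a minimal free resolution of $M$ over a finitely
generated $\mathbb Z$-algebra. By generic freeness, its reduction at a
general closed point resolves a module with the same graded Betti numbers,
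and the lengths of the modules $\Ext^i_R(M,R)$, $i>0$, are unchanged. The
new module has depth at least two. So it is the module of sections of a
non-split rank-two bundle with the same Chern classes and the same $g_1$.
By local duality, $\ell$ is also unchanged. Assume from now on that
$\chr\Bbbk>0$.

Let $r$ be the least index such that $r=\mu$ or $g_{r+1}>g_r+\ell$. Then
\begin{equation}
\label{eq:spread}
g_r\leq g_1+(r-1)\ell.
\end{equation}
For $i=0,1$, let $F_i'\subseteq F_i$ be spanned by the basis elements of
degree at most $g_r+\ell$. Then $F_0'$ has rank $r$, and $F_1'$ maps into
$F_0'$. Let $\cG$ be the sheaf associated with $\coker(F_1'\to F_0')$, and
let $\varphi\colon\cG\to\cE$ be the natural map. The sheaf $\cG(g_r)$ is
generated by $(F_0')_{g_r}$. Proposition~\ref{prop:eg}\eqref{eg:syz} says
the following.
\begin{quote}
$(*)$ Let $\sigma\in(F_0')_{g_r}$. If $\varphi(\sigma)$ vanishes on an
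integral subscheme $Y$ of codimension two, then $\sigma$ is zero in the
fibre of $\cG(g_r)$ at the generic point of $Y$.
\end{quote}
If $r=1$, then $\cG=\OO(-g_1)$, and $(*)$ fails for $s_1$. So $r\geq2$.
Since $s_1\wedge s_2\neq0$, the map $\varphi$ is generically surjective.

\emph{The rank of $\cG$ is two.} Suppose not, and let $x$ be a general
point. Choose $\sigma$ such that $\sigma(x)\neq0$ and
$\varphi(\sigma)(x)=0$. The zero locus of $\varphi(\sigma)$ contains an
integral $Y$ of codimension two through $x$. Since $\cG$ is locally free
near $x$, this contradicts $(*)$.

\emph{The map $\varphi$ is surjective in codimension one.} Suppose that
$\varphi|_D$ has generic rank at most one on a prime divisor $D$. Near a
general point $x\in D$, the sheaf $\cG|_D$ is locally free of rank at least
two, and $\varphi|_D$ has constant rank. Again choose $\sigma$ with
$\sigma(x)\neq0$ and $\varphi(\sigma)(x)=0$. Near $x$, the section
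$\varphi(\sigma)|_D$ lies in a subbundle of rank at most one. So it
vanishes on a prime divisor $Y$ of $D$ through $x$. This contradicts $(*)$.

It follows that the kernel $\cK$ of $\widetilde{F_0'}\to\cE$ has rank
$r-2$ and first Chern class $c-\sum_{i\leq r}g_i$. It is generically
generated by $F_1'$. So it contains a sum of $r-2$ line bundles, each of
degree at least $-(g_r+\ell)$. Comparing first Chern classes and
using~\eqref{eq:spread}, we get
\[
rg_1-c\leq\sum_{i\leq r}g_i-c\leq(r-2)(g_r+\ell)\leq(r-2)(g_1+r\ell).
\]
Hence $w\leq(r-2)r\ell$. Also $w=e-(g_2-g_1)\geq-\ell$.

The forms $s_1\wedge s_i\in I_Z$, $2\leq i\leq r$, have degrees at most
$w+(r-1)\ell\leq r^2\ell$. They have no common factor, because $\varphi$ is
surjective in codimension one. So $Z$ lies in a complete intersection of
two hypersurfaces of degree $r^2\ell$, and $\deg Z\leq(r^2\ell)^2$. By
Proposition~\ref{prop:eg}\eqref{eg:number}, $r^2\ell\leq T$. This proves
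the inequalities.

Finally, in any characteristic, $\HH^0(\cF(-1))=0$ implies that every
subsheaf of $\cF$ has slope at most $\max\{0,w/2\}$. Bundles with fixed
rank and Chern classes and with bounded maximal slope form a bounded
family~\cite{Mar80,Lan04}.
\end{proof}

\section{Comparison with some known results}
\label{sec:compare}

The implication from $M_1(X)=0$ to $X$ being a complete intersection is the
rank-two case of the syzygy theorem~\cite{EG81}.
Theorems~\ref{thm:main}, \ref{thm:exp} and~\ref{thm:bounded} are
quantitative forms of it. Buchsbaum bundles, which correspond to $k=1$,
were studied by Mohan Kumar and Rao~\cite{KR00}. Decker~\cite{Dec90}
studied which modules occur as $\HH^1_*$ of a rank-two bundle. The
non-vanishing of $\HH^2_*(\cE)$, which we recover in
Proposition~\ref{prop:gens}, is due to Mohan Kumar, Peterson and
Rao~\cite{KPR03}.

For $n=6$ and characteristic zero,
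Theorem~\ref{thm:main}\eqref{main:zero} gives the $3$-Buchsbaum theorem
of~\cite{ES99,KS25} by a single argument, with no division according to
stability. It uses neither the higher deficiency modules nor linear
sections. Each further dimension allows $k$ to grow by one.

Suppose that $2d_1\leq a_X+n+2$ and that $X$ is not a complete
intersection. In this setting, \cite{KS25} shows that $M_1(X)$ is non-zero
throughout an interval of degrees. Theorem~\ref{thm:exp} starts from that
result and bounds the size of the module. For instance, if $n=11$, then
some graded piece has dimension at least $\binom{14}{5}=2002$.

The criteria of Ran~\cite{Ran83} and of Holme and Schneider~\cite{HS85}
are inequalities between Chern classes and $n$. The hypotheses of
Theorem~\ref{thm:main}\eqref{main:zero} and~\eqref{main:p} involve no Chern
classes.

\section{The Horrocks--Mumford bundle}
\label{sec:hm}

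Let $X\subseteq\PP^4_{\mathbb C}$ be a smooth abelian surface of degree
ten, so that $c=5$ and $\cE$ is the dual of the Horrocks--Mumford bundle.
By~\cite{HM73}, the module $M_1(X)$ is generated in degree $2$. It has
dimensions $5,10,10,2$ in degrees $2,3,4,5$, and vanishes otherwise. The
module $\HH^2_*(\cE)$ is concentrated in degree $0$. The bundle $\cE(5)$ is
globally generated outside $25$ lines.

Lemma~\ref{lem:vanishing}, applied to $\cE(5)$, gives $t_2\leq0$.
Proposition~\ref{prop:gens} then says that $M_1(X)$ is generated in degrees
at most $2$. So both estimates are attained by this bundle.

The remaining step, which bounds $t_1$ from below, is not sharp here. We
have $t_1=5$, whereas the argument gives only $t_1\geq d_m-2$. Indeed
$(R_+)^3M_1(X)\neq0$ and $(R_+)^4M_1(X)=0$. Thus the inequality $n\geq k+3$
in Theorem~\ref{thm:main}\eqref{main:zero} cannot be weakened to $n\geq k$.
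We do not know whether $n\geq k+1$ suffices.

\end{document}
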